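\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Invariant Minkowski type problems]{Minkowski type problems for invariant convex hypersurfaces in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60, 53C21, 53C42, 52A55}
\keywords{Minkowski problem, prescribed curvature, group invariance, non-existence}

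\begin{abstract}
Let $F$ be a curvature function whose inverse is of class $(K)$, and let $G\subset O(n+2)$ be a group with a $d$-dimensional space of fixed vectors. We prove that $F=f(\nu)$ has a closed, strictly convex, invariant solution in $S^{n+1}$ for every smooth, positive, invariant $f$ if and only if $d$ is odd, or $d>0$ and $F$ is a multiple of a power of the Gau{\ss} curvature.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The exterior normal $\nu$ of a closed, strictly convex hypersurface $M\subset S^{n+1}\subset\R^{n+2}$ is itself a point of $S^{n+1}$. Given a curvature function $F$ and a positive function $f$ on $S^{n+1}$, one may therefore look for $M$ with
\begin{equation}\label{0.1}
F_{|_M}=f(\nu).
\end{equation}
In Euclidean space, with $F$ the Gau{\ss} curvature $K$, this is Minkowski's problem, see Cheng and Yau \cite{CY}. Guan and Guan \cite{GG} solved the Euclidean problem for the elementary symmetric polynomials $H_k$ when $f$ is invariant under a group of isometries of $S^n$ without a common fixed point.

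The spherical problem was studied by Gerhardt \cite{Ge}. He showed that $M^*=\nu(M)$ is a strictly convex hypersurface of the same regularity as $M$, with the reciprocal principal curvatures, and that $M^{**}=M$. Hence \eqref{0.1} is equivalent to
\begin{equation}\label{0.2}
\tilde F_{|_{M^*}}=1/f(x),\qquad\text{where}\quad \tilde F(\ka_i)=1/F(\ka_i^{-1}).
\end{equation}
We keep his hypotheses on $F$, but admit every group.

\begin{assumption}\label{ass}
(i) Let $n\ge2$, and let $F\in C^5(\Gamma_+)$ be a curvature function on the positive cone whose inverse $\tilde F$ is of class $(K)$, see Definition~\ref{defK}. Examples are $H_1,\dots,H_n$ and $|A|^2$.

(ii) Let $G\subset O(n+2)$ be any subgroup, and put
\[
V=\{x\in\R^{n+2}: Ax=x\ \ \forall\,A\in G\},\qquad d=\dim V .
\]
\end{assumption}

Gerhardt's main result \cite[Theorem 0.2]{Ge} says that, if $d=1$, then \eqref{0.1} has an invariant solution for every invariant $0<f\in C^5(S^{n+1})$. For $F=K$, Guang, Li and Wang \cite{GLW}, see also \cite{GLW2}, later obtained two solutions without any symmetry, by a min-max argument and a Gau{\ss} curvature flow. For general $F$ no variational structure is available. Rosenberg and Smith \cite{RS,Sm} showed that in several prescribed curvature problems the algebraic number of convex solutions is minus the Euler characteristic of the ambient space. For invariant solutions the corresponding number is $-\chi(S^{d-1})$, which gives no information when $d$ is even.

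We determine all pairs $(F,G)$ for which Gerhardt's theorem is true.

\begin{thm}\label{main}
Let $F$ and $G$ satisfy Assumption~\ref{ass}.

\textup{(i)} Suppose that $d$ is odd, or that $d>0$ and $F=cK^a$ with constants $a,c>0$. Then for every $G$-invariant $0<f\in C^3(S^{n+1})$ the problems \eqref{0.1} and \eqref{0.2} have closed, strictly convex, $G$-invariant solutions $M$ and $M^*$ of class $C^{4,\alpha}$, $0<\alpha<1$.

\textup{(ii)} In all other cases there is a $G$-invariant $0<f\in C^\infty(S^{n+1})$ for which these problems have no closed, strictly convex, $G$-invariant solution of class $C^2$. The same is true for all invariant functions that are $C^3$-close to $f$.
\end{thm}

For odd $d$ the proof is an equivariant version of the degree count just mentioned. The main point of the paper is part (ii), which holds for every $F\ne cK^a$ in the class, even if $F$ agrees with $K$ near the umbilic ray, and for finite as well as infinite groups. It does not exclude solutions that fail to be invariant. For the trivial group, however, it characterizes the Gau{\ss} curvature.

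\begin{cor}
Let $n$ be even. Among the curvature functions in Assumption~\ref{ass}, the functions $cK^a$ are the only ones for which \eqref{0.1} has a closed, strictly convex solution for every $0<f\in C^\infty(S^{n+1})$.
\end{cor}

To prove (ii) we start from data that are also invariant under a circle acting on $V$, so that the solutions come in circles, and we add a small, rapidly oscillating term. Its effect of second order is an obstruction which has one sign along each circle. To see that the obstruction is not zero, we choose the initial data so that every solution has a point at which $F$ differs from the Gau{\ss} curvature.

After the preparatory Sections~\ref{S1} and \ref{S2}, the existence results are proved in Sections~\ref{S3} and \ref{S4}. Sections~\ref{S5} and \ref{S6} provide the algebraic and geometric lemmata needed for non-existence. The case $d=2$ is treated in Section~\ref{S7}, the case $d\ge4$ in Sections~\ref{S8} and \ref{S9}, and Section~\ref{S10} completes the proof.

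\begin{rem}\label{conv}
Since polarity commutes with $O(n+2)$, it suffices to study \eqref{0.2}. From now on we write $F,M,f$ for $\tilde F,M^*,1/f$. After taking a power and a multiple, $F\in(K)$ is homogeneous of degree $1$ with $F(1,\dots,1)=1$, and the exceptional function is $K^{1/n}$. With $\Phi=\log F$ and $g=\log f$ the equation reads
\begin{equation}\label{eq}
\Phi_{|_M}=g(x).
\end{equation}
\end{rem}

\section{Notations and definitions}\label{S1}

A \emph{strictly convex hypersurface} is a closed, connected $C^2$-hypersurface $M\subset S^{n+1}$ with positive principal curvatures. It bounds a convex body $\hat M$ contained in an open hemisphere \cite{dCW}, and
\begin{equation}\label{supp}
\spd y{\nu(x)}<0\qquad\forall\,x\in M,\ y\in\hat M\setminus\{x\},
\end{equation}
see \cite[Lemma 2.1]{Ge}. The smallest closed ball containing $M$ is unique. Its center, the \emph{circumcenter} of $M$, is an interior point of $\hat M$ and is fixed by every isometry preserving $M$.

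\begin{definition}[\cite{Ge}]\label{defK}
A symmetric function $F\in C^{2,\alpha}(\Gamma_+)\cap C^0(\bar\Gamma_+)$, homogeneous of positive degree, is of class $(K)$ if it vanishes on $\partial\Gamma_+$, its partial derivatives $F_i$ are positive, and $\Phi=\log F$, viewed as a function of the second fundamental form $(h_{ij})$ with inverse $(\tilde h^{ij})$, satisfies
\[
\Phi^{ij,kl}\eta_{ij}\eta_{kl}\le-\Phi^{ik}\tilde h^{jl}\eta_{ij}\eta_{kl}\qquad\text{for all symmetric }\eta .
\]
\end{definition}

For diagonal $\eta$ this inequality says that
\begin{equation}\label{conc}
(t_1,\dots,t_n)\mapsto\Phi(e^{t_1},\dots,e^{t_n})\quad\text{is concave.}
\end{equation}
With our normalization $F$ itself is concave \cite[Lemma 1.2]{Ge}.

We may assume that $G$ is closed. We put $W=V^\perp$ and $S_V=V\cap S^{n+1}$, and write
\[
x=(x',x'')\in V\oplus W,\qquad r=|x''| .
\]
Note that $x'$ is the average of the orbit $Gx$. \emph{Invariant} means $G$-invariant. Let $\cD$ be the Banach space of invariant functions in $C^3(S^{n+1})$, and for $g\in\cD$ let $\cS(g)$ be the set of invariant, strictly convex solutions of \eqref{eq}. They are of class $C^{4,\alpha}$ by elliptic regularity.

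If $p$ is an interior point of $\hat M$, then $M$ is a graph $\{\rho=u(\xi)\}$ over $S_p=S^{n+1}\cap p^\perp$ in the polar coordinates $x=\cos\rho\,p+\sin\rho\,\xi$, and
\begin{equation}\label{graph}
h_{ij}=-\spd{\partial_\rho}{\nu}\,u_{ij}+\text{terms depending on }(u,Du).
\end{equation}
We identify functions on $M$ with functions on $S_p$. If $M$ is invariant and $p\in S_V$, then $u$ is invariant.

\section{Compactness and symmetry}\label{S2}

We use two results of Gerhardt \cite[Theorems 3.1 and 5.1]{Ge}. First, the principal curvatures of a strictly convex solution of \eqref{eq} satisfy
\begin{equation}\label{est}
0<c_1\le\ka_i\le c_2,
\end{equation}
where $c_1,c_2$ depend only on $F$ and on a bound for $\|g\|_{C^2}$. Second, if $g$ is constant, every such solution is a geodesic sphere.

\begin{lem}\label{comp}
\textup{(i)} A sequence of strictly convex hypersurfaces satisfying \eqref{est} has a subsequence which converges in $C^1$ to the boundary of a convex body that has interior points and lies in an open hemisphere.

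\textup{(ii)} If $g_k\to g$ in $\cD$ and $M_k\in\cS(g_k)$, then a subsequence converges in $C^4$ to an element of $\cS(g)$.
\end{lem}

\begin{proof}
Let $M$ satisfy \eqref{est}. The stereographic projection sending its circumcenter to the origin maps $M$ to a convex hypersurface in a fixed Euclidean ball, with uniformly bounded principal curvatures, see \cite[(4.15)]{Ge}. By Blaschke's rolling theorem, $\hat M$ contains a ball of a uniform radius $r_0$. The same applies to $\hat M^*$, so $\hat M$ lies in a ball of radius $\frac\pi2-r_0$.

Thus a subsequence of the given convex bodies converges to a body of the kind described in (i). In polar coordinates around an interior point of the limit, the graphs are bounded in $C^1$ by convexity, and in $C^2$ by \eqref{graph}. This proves (i). In (ii) the equations are therefore uniformly elliptic and concave, and the Evans--Krylov and Schauder estimates give bounds in $C^{4,\alpha}$.
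\end{proof}

The next lemma is an instance of Alexandrov's reflection method, with a monotonicity condition of the type used in \cite{GNN}.

\begin{lem}\label{refl}
Let $M\in\cS(g)$ have circumcenter $p$ and smallest enclosing ball $B$. Let $e\perp p$ be a unit vector and $Y(x)=\spd xp e-\spd xe p$. If $g$ is symmetric with respect to $e^\perp$ and $Yg\le0$ in $B\cap\{\spd xe\ge0\}$, then $M$ is symmetric with respect to $e^\perp$.
\end{lem}

\begin{proof}
In $B$ we have $Y=\partial_t$, where $t=\arctan(\spd xe/\spd xp)$. The isometry $t\mapsto2\tau-t$ is the reflection in the great sphere $\{t=\tau\}$. If $x\in B$ and $0\le\tau\le t(x)$, then the image $x^\tau$ of $x$ satisfies $g(x^\tau)\ge g(x)$. Hence the reflected image of the cap $M\cap\{t\ge\tau\}$ satisfies $\Phi\le g$.

Decrease $\tau$ from $\max_Mt$ as long as this image lies in $\hat M$. If the process stops at some $\tau>0$, the image touches $M$ from inside, either at an interior point or tangentially at a boundary point. The strong maximum principle or Hopf's lemma then shows that $M$ is symmetric with respect to $\{t=\tau\}$. This is impossible, since that reflection moves $p$. So the process reaches $\tau=0$. The same holds with $-e$ in place of $e$.
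\end{proof}

\section{Existence of a solution for odd $d$}\label{S3}

\begin{thm}\label{odd}
If $d$ is odd, then $\cS(g)\ne\emptyset$ for all $g\in\cD$.
\end{thm}

\begin{proof}
We use the fixed point index for compact maps of metric ANRs, with its usual properties \cite{GD}. The passage to an equation of fourth order is due to Li \cite{Li}.

For $p\in S_V$ we describe an invariant graph $u$ over $S_p$ by $U=\int_0^u\sin^{n+1}\rho\,d\rho$, and we put
\[
\Pi U=\int_{S_p}U(\xi)\,\xi\,d\xi\in V\cap p^\perp .
\]
If the graph bounds a convex body $\hat M\ni p$, then $\Pi U$ is the component of $\int_{\hat M}x$ orthogonal to $p$. So $\Pi U=0$ means that $p$ is the normalized centroid of $\hat M$. Let
\[
\mathcal X=\{(p,U):p\in S_V,\ U\in C^4(S_p)\text{ invariant},\ \Pi U=0\}.
\]
The rotations of $V$ commute with $G$ and provide local trivializations of $\mathcal X\to S_V$. Thus $\mathcal X$ is a metrizable topological Banach manifold, and hence an ANR. Each element of $\cS(tg)$, $0\le t\le1$, corresponds to exactly one point of $\mathcal X$, and these points form a compact set by Lemma~\ref{comp}. Let $\mathcal O$ be a small bounded neighbourhood of this set, in which the graphs are uniformly strictly convex.

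On $\mathcal O$ put $\cE_t=\Phi-tg$, $a^{ij}=-\partial\cE_t/\partial U_{ij}$ and
\[
\mathcal A_U=(1-a^{ij}\nabla_i\nabla_j)(1-\Delta).
\]
This operator is invertible from $C^{4,\alpha}$ to $C^{0,\alpha}$ by the maximum principle. In $b=\mathcal A_UU-(1-\Delta)\cE_t$ the fourth derivatives of $U$ cancel, so $b$ is bounded in $C^1$. Set $Z=U-\mathcal A_U^{-1}b$. Then $Z$ is invariant, $U-Z$ is bounded in $C^{4,\alpha}$, and $\mathcal A_UZ=(1-\Delta)\cE_t$. In particular $Z=0$ if and only if $\cE_t=0$. Define
\[
T_t(p,U)=(\hat p,\hat U),\qquad \hat p=\frac{p+\Pi Z}{|p+\Pi Z|},
\]
where $\hat U$ is obtained from $U-Z$ by deleting the spherical harmonics of degree one and applying the rotation in the plane of $p,\hat p$ that takes $p$ to $\hat p$. Then $T_t:\mathcal O\to\mathcal X$ is a compact homotopy, and its fixed points are exactly the zeros of $Z$. It remains to compute the index of $T_0$.

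The fixed points of $T_0$ are the spheres of radius $\pi/4$, i.e., the points $(p,U_0)$ with a constant $U_0$. There $a^{ij}$ is a constant multiple $a>0$ of the standard metric, and the linearization of $\cE_0$ is $-a(\Delta+n)$. Hence, in $C^4$,
\[
Z=B(U-U_0)+o(\|U-U_0\|),\qquad B=1-(1+an)(1-a\Delta)^{-1}.
\]
The operator $B$ is negative on the constants and positive on the harmonics of degree at least two. The same is true of $B_1v=v-2\bar v$, where $\bar v$ is the mean value of $v$. In a thin tube around $\{U=U_0\}$ we may therefore deform $Z$ linearly to $B(U-U_0)$, and then to $B_1(U-U_0)$, without changing its zero set. The resulting map is $(p,U)\mapsto(p,U_0+2(\bar U-U_0))$. Its index is that of the product of $\mathrm{id}_{S_V}$ with the map $s\mapsto2s$ of $\R$, namely
\[
-\chi(S^{d-1})=-2\ne0 .\qedhere
\]
\end{proof}

\section{Existence of a solution for the Gau{\ss} curvature}\label{S4}

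The functional $I$ below and the use of a min-max principle come from Guang, Li and Wang \cite{GLW,GLW2}. Instead of a curvature flow we use local deformations, as in the critical point theory for continuous functionals \cite{DM}.

\begin{thm}\label{gauss}
If $F=K^{1/n}$ and $d>0$, then $\cS(g)\ne\emptyset$ for all $g\in\cD$.
\end{thm}

\begin{proof}
Put $f_1=e^{ng}$ and $f_2=1$. Let $\mathcal C$ be the set of invariant closed convex cones $C\ne\{0\},\R^{n+2}$, with the Hausdorff metric of their intersections with the unit ball. It is compact, and the polarity $C\mapsto C^*$ is a homeomorphism. Volumes and integrals refer to $C\cap S^{n+1}$. We have $|C|\le\omega=\frac12|S^{n+1}|$, with equality exactly for half-spaces.

If $|C|\to\omega$, then $C^*$ shrinks to a ray. If in addition $C$ is the cone over $\hat M$, then the area of $M$ is bounded from below, while $\int_MK$, which is the area of $M^*$, tends to zero. By this observation and its dual we can fix $0<\delta<\omega$ with the following two properties. No cone satisfies both $|C|>\omega-\delta$ and $|C^*|>\omega-\delta$, and for strictly convex $M$
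\begin{equation}\label{4.1}
K\ge\min f_1\implies|\hat M|\le\omega-\delta,\qquad K\le\max f_1\implies|\hat M^*|\le\omega-\delta .
\end{equation}
Define continuous functions on $\mathcal C$ by
\[
I(C)=\int_Cf_1+\int_{C^*}f_2,\qquad J(C)=I(C)+\beta(|C|)+\beta(|C^*|),
\]
where $\beta$ is smooth and non-decreasing, vanishes on $[0,\omega-\delta]$, and $\beta(\omega)>\max I$. Fix an invariant ray and the half-space centered at it, and let
\[
m=\sup_\gamma\,\min_\gamma J,
\]
where $\gamma$ runs through the paths in $\mathcal C$ joining them. The circular cones show that $m>0$. Every path contains a cone with $|C|=|C^*|$, so $m\le\max I$. Hence rays and half-spaces lie above the level $m$.

\smallskip
(i) Call $C_0$ \emph{regular} if, for $C$ near $C_0$ and small $t\ge0$, there is a continuous map $(C,t)\mapsto\eta(C,t)\in\mathcal C$ with $\eta(C,0)=C$ and $J(\eta(C,t))>J(C)$ for $t>0$. Suppose that all cones in the compact set $\{J=m\}$ are regular. Taking for $t$ a cut-off function of $C$ and composing finitely many of the resulting maps, we obtain a continuous $T:\mathcal C\to\mathcal C$ which fixes the two endpoints and satisfies $J\circ T\ge J$, with strict inequality on $\{J=m\}$. By compactness, $J\circ T\ge m+\e$ on $\{J\ge m-\e\}$ for some $\e>0$. This contradicts the definition of $m$. So there is a non-regular $C_0$ with $J(C_0)=m$.

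\smallskip
(ii) We show that both $C_0$ and $C_0^*$ have interior points. One of them does, since $m>0$. The argument is symmetric, so assume that $C_0^*$ does. By averaging we find $p\in S_V$ with $-p\in\operatorname{int}C_0^*$. The cones near $C_0$ are the cones over $p+D$, where $D\subset p^\perp$ is an invariant compact convex set near some $D_0$. If $h_D$ is the support function of $D$, then
\begin{equation}\label{4.2}
\int_Cf_1=\int_D\frac{f_1\,dz}{(1+|z|^2)^{\frac{n+2}2}},\qquad
\int_{C^*}f_2=\int_{S_p}\int_{h_D(\xi)}^\infty\frac{f_2\,ds\,d\xi}{(1+s^2)^{\frac{n+2}2}},
\end{equation}
where $f_1$ and $f_2$ are evaluated in the directions $p+z$ and $\xi-sp$. The same formulas hold for $|C|$ and $|C^*|$.

Suppose that $D_0$ has no interior. Take an invariant point $z_0\in D_0$ and deform $D$ to $z_0+e^{-t}(D-z_0)$. The $t$-derivatives of $\int_Cf_1$ and $|C|$ are bounded by a multiple of the volume of $D$, which tends to $0$ as $D\to D_0$. Those of $\int_{C^*}f_2$ and $|C^*|$ are continuous in $(D,t)$ and positive at $(D_0,0)$, because $D_0$ is not a point. So $C_0$ would be regular, a contradiction.

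\smallskip
(iii) We keep the description \eqref{4.2}, now with the original roles of $f_1,f_2$. For an invariant $\zeta\in C^0(S_p)$ consider the Wulff shapes
\[
D^t=\{z:\spd z\xi\le h_D(\xi)+t\zeta(\xi)\ \ \forall\,\xi\in S_p\},
\]
which depend continuously on $(D,t)$ near $(D_0,0)$. For continuous $\phi$, the weighted form of Aleksandrov's variational lemma states that
\[
\frac d{dt}\int_{D^t}\phi=\int_{\partial D^t}\phi\,\zeta(\nu),
\]
see \cite[Lemma 4.3]{HLYZ} and \cite[Lemma 2.7]{KL}. The right-hand side is continuous in $D^t$.

Let $j(D,t)$ arise from $J(D^t)$ by replacing $h_{D^t}$ with $h_D+t\zeta\ge h_{D^t}$ in the two terms involving the polar cone. Then $J(D^t)\ge j(D,t)$, with equality at $t=0$, and $\partial_tj$ is continuous. Since $C_0$ is not regular and $\zeta$ may be replaced by $-\zeta$, we have $\partial_tj(D_0,0)=0$, i.e.,
\[
\int_{\partial D_0}\zeta(\nu)\,\frac{f_1+\beta'(|C_0|)}{(1+|z|^2)^{\frac{n+2}2}}
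=\int_{S_p}\zeta\,\frac{1+\beta'(|C_0^*|)}{(1+h_{D_0}^2)^{\frac{n+2}2}} .
\]
By averaging over $G$ this holds for all continuous $\zeta$.

Thus the surface area measure of $D_0$ has a density between two positive constants. By Caffarelli's theorems \cite{Ca1,Ca2,Ca3}, the support function of such a body is of class $C^{1,\alpha}$ for some $\alpha>0$, and of class $C^{2,\alpha}$ if the density is H\"older continuous. The first assertion makes the second applicable. The cone $C_0$ is therefore bounded by the cone over a strictly convex $C^2$-hypersurface $M$. The Gau{\ss} curvature $K$ of $M$ is that of $\partial D_0$ multiplied by $\big((1+|z|^2)/(1+h_{D_0}^2)\big)^{(n+2)/2}$, whence
\[
\big(1+\beta'(|C_0^*|)\big)K=f_1+\beta'(|C_0|).
\]
At most one of the two values of $\beta'$ is non-zero, and either possibility contradicts \eqref{4.1}. So $K=f_1$.
\end{proof}

\section{Curvature functions different from the Gau{\ss} curvature}\label{S5}

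In Sections \ref{S5}--\ref{S9} we assume that $F\not\equiv K^{1/n}$.

\begin{lem}\label{pinch}
The set on which $F=K^{1/n}$ coincides with the set on which $\ka_i\Phi_i=1/n$ for all $i$. On this set $\max_i\ka_i/\min_i\ka_i$ is bounded.
\end{lem}

\begin{proof}
The function $\Psi(t)=\Phi(e^{t_1},\dots,e^{t_n})-\frac1n\sum t_i$ is concave, symmetric, and constant in the direction $(1,\dots,1)$. Averaging over permutations gives $\Psi\le\Psi(0)=0$. So its zeros are exactly its critical points, and they form a closed convex set.

Suppose that the intersection of this set with $\{\sum t_i=0\}$ is unbounded. Then its recession cone contains some $v\ne0$ and all permutations of $v$. These vectors add up to zero, so the cone contains their span, which is the whole hyperplane. Hence $\Psi\equiv0$, a contradiction.
\end{proof}

At a point of a strictly convex hypersurface we define, for covectors $\xi\ne0$,
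\begin{equation}
R(\xi)=\frac{\Phi^{ij,kl}\xi_i\xi_j\xi_k\xi_l}{(\Phi^{ij}\xi_i\xi_j)^2}.
\end{equation}
For the Gau{\ss} curvature this quantity would be identically $-n$.

\begin{lem}\label{aniso}
There is $\Lambda=\Lambda(F)>1$ such that $R$ is not constant whenever the ordered principal curvatures satisfy, for some $1\le j<n$,
\[
\ka_1<\dots<\ka_j\qquad\text{and}\qquad\ka_{j+1}>\Lambda\ka_j .
\]
\end{lem}

\begin{proof}
We may assume that $\ka_j=1$. Suppose that $R\equiv-q$. In a principal frame the numerator of $R$ is
\[
\sum_{i,l}\Phi_{il}\xi_i^2\xi_l^2+\sum_{i\ne l}\frac{\Phi_i-\Phi_l}{\ka_i-\ka_l}\xi_i^2\xi_l^2,
\]
where the quotients are understood as limits if $\ka_i=\ka_l$. Comparing coefficients we get
\[
\Phi_{ii}=-q\Phi_i^2\quad(i\le n),\qquad
\Phi_{il}+\frac{\Phi_i-\Phi_l}{\ka_i-\ka_l}=-q\Phi_i\Phi_l\quad(i\le j,\ l\ne i).
\]
By \eqref{conc} we have $\Phi_{ii}\le-\Phi_i/\ka_i$. Hence the numbers $b_i=q\ka_i\Phi_i-1$ are non-negative, and their sum is $\delta=q-n$. Inserting the relations above into Euler's identity $\sum_l\Phi_{il}\ka_l=-\Phi_i$ gives
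\begin{equation}\label{5.2}
\ka_i\sum_{l\ne i}\frac{b_l-b_i}{\ka_i-\ka_l}=\delta(1+b_i),\qquad i\le j .
\end{equation}

Identify the algebra $\R[s]/\prod_{i\le j}(s-\ka_i)$ with the polynomials of degree less than $j$, normed by the largest modulus of a coefficient. Below, $C$ depends only on $n$. Multiplication by $s$ has norm at most $C$. So for $l>j$ and large $\Lambda$, multiplication by $s/(\ka_l-s)$ has norm at most $C/\Lambda$. Let $b$ be the element with $b(\ka_i)=b_i$ for $i\le j$. Then \eqref{5.2} reads
\begin{equation}\label{5.3}
Tb+e=\delta(1+b),
\end{equation}
where
\[
Tb=sb'-s\sum_{l\le j}\frac{b(s)-b(\ka_l)}{s-\ka_l},\qquad e=\sum_{l>j}\frac{s\,(b-b_l)}{\ka_l-s},\qquad\|e\|\le\frac C\Lambda(\|b\|+\delta).
\]
The operator $T$ annihilates constants and preserves the span of $s,\dots,s^{j-1}$. There it is triangular, with bounded entries and with diagonal entries $k-j\le-1$, $1\le k<j$. Since $\delta\ge0$, the non-constant terms of \eqref{5.3} give $\|b-b(0)\|\le C\|e\|$.

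Moreover $0\le b(1)\le\delta$, so $\|b\|\le\delta+C\|e\|$. For large $\Lambda$ it follows that $\|e\|+\|Tb\|\le C\delta/\Lambda$. Evaluating \eqref{5.3} at $s=1$ yields $\delta\le C\delta/\Lambda$, and thus $\delta=0$. But then $\ka_i\Phi_i=1/n$ for all $i$, which contradicts Lemma~\ref{pinch} if $\Lambda$ is large.
\end{proof}

\section{A circle action}\label{S6}

Let $d>0$ be even. We identify $V$ with $\mathbb C^{d/2}$ and put
\[
\tau_\theta(x',x'')=(e^{\ii\theta}x',x''),\qquad X(x)=(\ii x',0).
\]
These isometries commute with $G$. We call their orbits \emph{circles}. For an invariant, strictly convex $M\in C^4$ let
\[
M_\pm=\{x\in M:\pm\spd X\nu>0\},\qquad\Sigma=\{x\in M:\spd X\nu=0\}.
\]

\begin{lem}\label{sheets}
A circle through a point of $\Sigma$ meets $\hat M$ in that point only. Every other circle meeting $\hat M$ meets each of $M_+$ and $M_-$ exactly once. The sets $M_\pm$ are connected, and $\Sigma$ is a $C^3$-hypersurface of $M$ to which $X$ is transversal.
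\end{lem}

\begin{proof}
The circumcenter $p$ lies in $V$, and $\spd xp>0$ on $\hat M$. So $X\ne0$ on $\hat M$, and no circle is contained in $\hat M$. Let $x\in M$ and $\nu=\nu(x)$. Averaging \eqref{supp} over $Gx$ gives $\spd{x'}\nu\le0$. Moreover
\[
\spd{\tau_\theta x}\nu=(\cos\theta-1)\spd{x'}\nu+\sin\theta\,\spd X\nu .
\]
In view of \eqref{supp}, if $\pm\spd X\nu\ge0$, then $\tau_\theta x\notin\hat M$ for $0<\pm\theta\le\pi$. This proves the first two assertions. Following the circles we obtain continuous maps of $\operatorname{int}\hat M$ onto $M_\pm$, so these sets are connected. Finally, on $\Sigma$ the derivative of $\spd X\nu$ in the direction $X$ is $-\spd{x'}\nu+h_{ij}X^iX^j>0$.
\end{proof}

\section{Non-existence for $d=2$}\label{S7}

\begin{thm}\label{two}
If $d=2$, then $\cS(g)=\emptyset$ for some $g\in\cD$.
\end{thm}

\begin{proof}
Suppose that $\cS(g)$ is never empty. We write $x'=\sqrt{1-r^2}\,e^{\ii\theta}$.

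\smallskip
(i) \emph{Reduction to ordinary differential equations.} Let $g_0=\gamma(r^2)$, where $\gamma$ is smooth, $\gamma(0)=0$ and $\gamma'<0$ on $[0,1]$. Let $g=g(r,\theta)$ be $C^3$-close to $g_0$ and equal to $g_0$ for $r$ outside a fixed interval $[r_a,r_b]\subset(0,1)$. Let $M\in\cS(g)$ have circumcenter $p$. By Lemma~\ref{comp}, $\spd xp$ has a uniform positive lower bound on the smallest ball containing $M$. Regarding the data as functions of $x'$, we have, for $e\in W$,
\[
Yg=-\spd xe\,\partial_pg,\qquad\partial_pg_0=-2\gamma'\spd xp .
\]
Hence Lemma~\ref{refl} applies, and $M$ is $O(W)$-invariant.

By Lemma~\ref{sheets} the profile of $M$ consists of two arcs $\theta=\theta_\pm(r)$, $0\le r\le r_1$, which meet at $r=r_1$. Write $\nu''=\mu x''$ and $z=r\mu$. The principal curvatures are $\ka=z'$ and, with multiplicity $n-1$, $\mu$. Let $\psi$ be the inverse function of $t\mapsto\Phi(t,1,\dots,1)$. It is defined on an open interval containing $(-\infty,0]$. The arcs satisfy
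\begin{equation}\label{ode}
\begin{aligned}
z'&=Q(r,z,g):=\frac zr\,\psi\Big(g-\log\frac zr\Big),\\
\theta'&=\mp T(r,z):=\mp\frac z{(1-r^2)\sqrt{1-r^2-z^2}},
\end{aligned}
\end{equation}
with $z(0)=0$ and $r_1^2+z(r_1)^2=1$. We have $Q_g>0$ and $Q_z<0$, since $F$ is strictly monotone. The latter inequality shows that $z$ is uniquely determined as long as $g=g_0$. Denote by $z_0$ the solution for $g_0$.

Along $z_0$ we have $\mu(0)=1$, and wherever $\mu<e^{g_0}$ we have $r\mu'=\ka-\mu>0$. As $g_0$ decreases, it follows that $\ka\le e^{g_0}\le\mu$ everywhere. In particular
\begin{equation}\label{7.2}
0<z_0'\le1,\qquad r_1\ge1/\sqrt2 .
\end{equation}

\smallskip
(ii) \emph{Choice of $g_0$.} Along $z_0$, let $\omega>0$ solve $\omega'=-Q_z\omega$, and put
\[
B=\frac{Q_{zg}}{Q_g}=\frac1z\Big(1-\frac{\psi''}{\psi'}\Big),\qquad E=\frac{Q_{zz}}\omega-\Big(\frac B\omega\Big)' .
\]
Then $\omega E=E_0(r,z_0,g_0)-B_g\,g_0'(r)$ with a continuous function $E_0$. We claim that $g_0$ and $[r_a,r_b]\subset(0,\frac12)$ can be chosen so that $E\ne0$ on $[r_a,r_b]$.

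We have $\psi(-\infty)=0$, $\psi(0)=1$ and $\psi'(0)=n$. If $\psi''/\psi'$ were constant on $(-\infty,0)$, then $\psi(s)=e^{ns}$ there, i.e., $F(t,1,\dots,1)=t^{1/n}$ for $t\le1$. This is excluded by Lemma~\ref{pinch}. So $(\psi''/\psi')'(s_*)\ne0$ for some $s_*<0$.

First take $g_0=-\lambda r^2$. Since $z_0$ increases, $\mu(\frac12)\ge\frac12\mu(\frac14)\ge\frac12e^{-\lambda/16}$. For large $\lambda$ the function $g_0-\log\mu$ therefore takes the value $s_*$ at some $r_*\in(0,\frac12)$, and $B_g\ne0$ there. If $E(r_*)\ne0$, the claim follows. Otherwise modify $g_0$ in $r>r_*$ so that its derivative stays negative, is bounded independently of $\eta$, and equals $2g_0'(r_*)$ at $r_*+\eta$. This leaves $z_0$ unchanged on $[0,r_*]$. By \eqref{7.2}, $\omega E(r_*+\eta)$ tends to $-B_g\,g_0'(r_*)\ne0$ as $\eta\to0$, and the claim follows again.

\smallskip
(iii) \emph{The perturbation.} For a positive integer $k$ and complex functions $\chi_1,\chi_2\in C^3_c(r_a,r_b)$ let
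\[
g=g_0+\e h_1+\e^2h_2,\qquad h_l=\Rea\big(\chi_l(r)e^{\ii lk\theta}\big).
\]
Let $Z_\pm(\theta_0)$ be the value $z(r_b)$ of the solution of \eqref{ode} with initial value $(z_0(r_a),\theta_0)$ at $r_a$. For small $\e$, both arcs of any $M\in\cS(g)$ are solutions of this kind, and they extend beyond $r_b$ by \eqref{7.2}. On $[r_b,r_1]$ their functions $z$ solve the same regular scalar equation, and they agree at $r_1$. Hence
\begin{equation}\label{match}
Z_+(\theta_0)=Z_-(\tilde\theta_0)\qquad\text{for some }\theta_0,\tilde\theta_0 .
\end{equation}

For $\e=0$ we have $\theta=\theta_0\pm\vartheta(r)$ with $\vartheta'<0$. Put
\[
\zeta_\pm(r)=\int_{r_a}^r\omega Q_g\chi_1e^{\pm\ii k\vartheta}.
\]
We determine $\chi_1$ by prescribing $\zeta_+$ in a fixed two-dimensional complex subspace of $C_c^\infty(r_a,r_b)$, subject to
\[
\int|E||\zeta_+|^2=1,\qquad\zeta_-(r_b)=\int e^{-2\ii k\vartheta}\zeta_+'=0 .
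\]
Integration by parts gives $\zeta_-=O(1/k)$. Fix $k$ so large that
\begin{equation}\label{7.4}
\int E|\zeta_+|^2\ne\int E|\zeta_-|^2 .
\end{equation}

Expand $z=z_0+\e z_1+\e^2z_2+o(\e^2)$ and $\theta=\theta_0\pm\vartheta+\e\theta_1+o(\e)$, uniformly in $\theta_0$. Then $y=\omega z_1$ satisfies $y'=\omega Q_gh_1$. So $y=\Rea(e^{\ii k\theta_0}\zeta_\pm)$, which vanishes at $r_a$ and $r_b$. Furthermore $\theta_1'=\mp T_zz_1$, and
\[
(\omega z_2)'=\omega\big\{\tfrac12Q_{zz}z_1^2+Q_{zg}z_1h_1+\tfrac12Q_{gg}h_1^2+Q_g\theta_1\partial_\theta h_1+Q_gh_2\big\}.
\]
Integrating the second and fourth terms by parts, we obtain
\[
(\omega z_2)(r_b)=\frac12\int\big(Ey^2+\omega Q_{gg}h_1^2\big)\pm\frac12\frac{\partial}{\partial\theta_0}\int\frac{T_z}\omega y^2+\int\omega Q_gh_2 .
\]
As a function of $\theta_0$ this has the form
\[
m_\pm+\Rea\Big\{e^{2\ii k\theta_0}\Big(a_\pm+\int\omega Q_g\chi_2e^{\pm2\ii k\vartheta}\Big)\Big\},
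\]
where the constants $a_\pm$ do not depend on $\chi_2$, and
\[
m_\pm=\frac14\int\big(E|\zeta_\pm|^2+\omega Q_{gg}|\chi_1|^2\big).
\]
The functions $e^{\pm2\ii k\vartheta}$ are linearly independent, so we can choose $\chi_2$ such that the coefficient of $e^{2\ii k\theta_0}$ vanishes for both signs. Then
\[
Z_\pm=z_0(r_b)+\e^2m_\pm/\omega(r_b)+o(\e^2)
\]
uniformly in $\theta_0$, and $m_+\ne m_-$ by \eqref{7.4}. For small $\e\neq0$ this contradicts \eqref{match}.
\end{proof}

\section{Solutions with a curvature gap}\label{S8}

In this and the next section $d\ge4$ is even. Let $\hat G$ be the group generated by $G$ and the $\tau_\theta$, and let $\cD_0\subset\cD$ be the subspace of $\hat G$-invariant functions.

If $M$ is invariant and strictly convex, then $N=M\cap V$ is a strictly convex hypersurface of $S_V$. At $x\in N$ we have $\nu\in V$ and $T_xM=T_xN\oplus W$. The Weingarten map commutes with $G$, and hence preserves this splitting. With $\Lambda$ from Lemma~\ref{aniso}, we say that $M$ has a \emph{gap} at $x\in N$ if $\ka_{j+1}>\Lambda\ka_j$ for some $j<n$, and the principal directions of $\ka_1\le\dots\le\ka_j$ are tangent to $N$. This property is stable under small changes of $x\in N$ and under invariant $C^2$-small changes of $M$.

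\begin{thm}\label{gap}
There is a non-empty open set $\mathcal U\subset\cD_0$ such that, for $g\in\mathcal U$, every $M\in\cS(g)$ has a gap at some point.
\end{thm}

\begin{proof}
By Lemma~\ref{comp} it suffices to find one such $g$.

\smallskip
\emph{Case} 1: $W=\{0\}$. Put $P=\Lambda^{n-1}$. A hypersurface without a gap satisfies $\ka_n\le P\ka_1$ everywhere. Let $\phi$ be a smooth periodic function with minimum $1$ and maximum $a>P^2$, and let $\eta$ be the squared modulus of the first complex coordinate. Suppose that for each integer $k$ there is a solution $M_k$ of $F=\phi(k\eta)$ without a gap. Then
\begin{equation}\label{8.1}
P^{-1}\phi(k\eta)\le\ka_i\le P\phi(k\eta).
\end{equation}
By Lemma~\ref{comp}(i) we may assume that $M_k\to M$ in $C^1$. Every circle meeting $\hat M$ meets $M$, so $\eta$ is not constant on $M$. Choose $x\in M$ at which $\ell=d\eta_{|T_xM}\ne0$, and points $x_k\in M_k$ converging to $x$.

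In normal coordinates at $x_k$ write $M_k$ locally as the graph of $u_k\ge0$ over its tangent plane, and put $U_k(y)=k^2u_k(y/k)$. Along a subsequence, $U_k$ converges in $C^1_{\mathrm{loc}}(\R^n)$ to a function $U$ with globally Lipschitz gradient, and \eqref{8.1} gives, with some constant $c$,
\[
P^{-1}\phi(\ell(y)+c)-o(1)\le D^2U_k(y)\le P\phi(\ell(y)+c)+o(1)
\]
locally uniformly. Let $e\in\ker\ell$ be a unit vector. Then $\partial_eU$ grows at a rate at least $a/P$ along one line in the direction $e$, and at a rate at most $P<a/P$ along a parallel line. This contradicts the Lipschitz bound.

\smallskip
\emph{Case} 2: $W\ne\{0\}$. Put $a=4\Lambda$. Let $f=\phi(r)$ be smooth and non-increasing, with $\phi=a$ near $0$ and $\phi=1$ for $r\ge\e$. Let $M\in\cS(\log f)$ have circumcenter $p$, and write $x'=x^0p+y$ with $y\perp p$, and $s=|y|$. By Lemma~\ref{refl}, $M$ is invariant under $O(V\cap p^\perp)\times O(W)$.

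In the coordinates $(r/x^0,s/x^0)$ the profile of $M$ is a quarter of a strictly convex curve that is symmetric in both axes. It can thus be written as $s=s(r)$, $0\le r\le r_1$, with $s(r_1)=0$ and $s'<0$ in $(0,r_1)$. Write $\nu=\nu^0p+\lambda y+\mu x''$. The principal curvatures are $\lambda$, with multiplicity $d-2$, $\mu$, with multiplicity $\dim W-1$, and the curvature $\ka$ of the profile. These three functions are positive and continuous on $[0,r_1]$, and the Weingarten equation gives
\[
(r\mu)'=\ka,\qquad\lambda'=(\ka-\lambda)s'/s,\qquad\ka(0)=\mu(0),\qquad\ka(r_1)=\lambda(r_1).
\]
Eliminating $x^0$ and $\nu^0$ from $|x|=|\nu|=1$ and $\spd x\nu=0$, we also get
\begin{equation}\label{8.2}
(1+\lambda^2)s^2+(1+\mu^2)r^2=1+r^2s^2(\lambda-\mu)^2 .
\end{equation}

We claim that
\begin{equation}\label{8.3}
\lambda\le\max(\ka,\mu).
\end{equation}
Suppose that this fails at $r_*\in(0,r_1)$, and let $r^*\in(r_*,r_1]$ be the next point with $\lambda=\ka$. On $(r_*,r^*)$ both $\lambda$ and $r(\lambda-\mu)$ increase. So $\ka>\mu$ at $r^*$, and $\mu$ increases near $r^*$. Since $F=\phi$ does not increase, $\ka$ decreases just to the left of $r^*$. There $\lambda-\ka$ is positive and increasing, and cannot tend to $0$. This proves \eqref{8.3}.

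Let $\lambda_0,\mu_0$ be the values at $r=0$, i.e., on $N$. We show that $\mu_0>\Lambda\lambda_0$ if $\e$ is small, which gives a gap with $j=d-2$. Suppose not. By \eqref{8.3} we have $\lambda_0\le a\le\mu_0$, and thus
\[
4\le\lambda_0\le\mu_0\le\Lambda a .
\]
By compactness and strict monotonicity there is $\eta=\eta(F,\Lambda)\in(0,1)$ such that $F>a$ whenever $\lambda\ge\lambda_0-\eta$ and $\ka,\mu\ge\mu_0+1$. By \eqref{8.2} and $s^2\le s(0)^2=(1+\lambda_0^2)^{-1}$, there is $\delta=\delta(F,\Lambda)>0$ such that
\[
r\le\delta\ \text{ and }\ \mu\le\mu_0+1\quad\implies\quad s>0\ \text{ and }\ \lambda\ge\lambda_0-\eta .
\]
At a first point $r\le\delta$ with $\mu=\mu_0+1$ we would have $\ka\ge\mu$, and hence $F>a$. Therefore $r_1>\delta$, and $\mu<\mu_0+1$ and $\lambda>3$ on $[0,\delta]$. At a first point $r\le\delta$ with $\mu=2$ we would have $\ka\le\mu<\lambda$, contrary to \eqref{8.3}. So $\mu>2$ on $[0,\delta]$. On $[\e,\delta]$ we have $F=1$, hence $\ka<1$, and
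\[
2\delta<\delta\mu(\delta)\le\e(\Lambda a+1)+\delta .
\]
This is false for $\e<\delta/(\Lambda a+1)$.
\end{proof}

\section{Non-existence for even $d\ge4$}\label{S9}

Let $g_0\in\cD_0$ and $M\in\cS(g_0)$. We write $M$ as a graph $u_0$ over $S_p$, where $p$ is its circumcenter. Integrals and adjoints refer to the standard measure of $S_p$. Fix $q>n$, and let $E_1$ and $E_2$ be the spaces of invariant functions in $W^{3,q}(S_p)$ and $W^{1,q}(S_p)$. The map
\[
\cE(u,g)=(\Phi-g)_{|\operatorname{graph}u}\in E_2
\]
is of class $C^2$ near $(u_0,g_0)\in E_1\times\cD$. Its derivative with respect to $u$ at this point is an elliptic operator
\[
L=-a^{ij}\nabla_i\nabla_j+\text{lower order terms},\qquad a^{ij}\in C^{2,\alpha}.
\]
For large $\lambda$, $L+\lambda$ is invertible and commutes with $G$. Hence $L:E_1\to E_2$ has index zero. Its range is the annihilator of the invariant solutions $w\in C^{2,\alpha}$ of $L^*w=0$.

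All $\tau_\theta M$ are solutions, so $\varphi=\spd X\nu/\spd{\partial_\rho}\nu$ lies in $\ker L$. Let $E_1'=\{v\in E_1:\int v\varphi=0\}$. Since $\int\varphi^2>0$, every invariant hypersurface that is $C^4$-close to $M$ is moved into the slice $u_0+E_1'$ by some $\tau_\theta$ with small $\theta$. We call $M$ \emph{non-degenerate} if $\ker L=\R\varphi$, and $g_0$ \emph{regular} if all elements of $\cS(g_0)$ are non-degenerate.

\begin{lem}\label{adj}
Let $w\not\equiv0$ be invariant, $L^*w=0$, and $\int_Mwh=0$ for all $h\in\cD_0$. Then $w\varphi$ has one strict sign on $M_+\cup M_-$.
\end{lem}

\begin{proof}
For $x\in\Sigma$ we have $\hat Gx\cap M=Gx$, by Lemma~\ref{sheets}. Testing with functions $h\ge0$ concentrated near $\hat Gx$ gives $w(x)=0$.

In the connected domain $M_\pm$, the function $\pm\varphi$ is a positive solution of $L\varphi=0$ with zero boundary values. Hence $0$ is the principal Dirichlet eigenvalue of $L$, and therefore of $L^*$. By the Krein--Rutman theorem the corresponding eigenspace of $L^*$ is spanned by a positive function. So on each of $M_\pm$ the function $w$ either vanishes identically or has a strict sign. Since $\int w=0$, the signs are strict and opposite.
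\end{proof}

\begin{lem}\label{generic}
The regular data are open and dense in $\cD_0$.
\end{lem}

\begin{proof}
Openness follows from Lemma~\ref{comp}. Given $g_0\in\cD_0$ and $M\in\cS(g_0)$, consider the map
\[
(u,c,g)\mapsto\cE(u,g)-c\varphi\qquad\text{on }(u_0+E_1')\times\R\times\cD_0 .
\]
Its derivative at $(u_0,0,g_0)$ is surjective. Otherwise some $w$ as in Lemma~\ref{adj} would satisfy $\int w\varphi=0$. Near this point the zero set is therefore a separable $C^2$-manifold, and its projection to $\cD_0$ is a Fredholm map of index zero. The critical values of such a map form a meagre set, by Smale's theorem \cite{Sma}. At a regular point with $c=0$, the range of the corresponding operator $L$ has codimension at most one, so the solution is non-degenerate.

Up to the rotations $\tau_\theta$, countably many of these manifolds contain all pairs $(M,g)$ with $g\in\cD_0$ and $M\in\cS(g)$. Baire's theorem completes the proof.
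\end{proof}

Let $M$ be non-degenerate. Let $w$ span the invariant kernel of $L^*$, and fix $\sigma\in E_2$ with $\int w\sigma=1$. By the implicit function theorem, the equation
\begin{equation}\label{red}
\cE(u,g)=c\,\sigma,\qquad u\in u_0+E_1',\quad c\in\R,
\end{equation}
has a unique solution $(u(g),c(g))$ near $(u_0,0)$ for all $g\in\cD$ near $g_0$, and this solution is of class $C^2$ in $g$. We denote by $c',c''$ the derivatives at $g_0$, extended complex multilinearly. Note that $c'(h)=-\int_Mwh$.

If $g_0$ is regular, then local uniqueness and Lemma~\ref{comp} show that $\cS(g_0)$ consists of finitely many distinct orbits $\{\tau_\theta M_m\}$, $1\le m\le J$. Let $w_m,c_m$ belong to $M_m$. For the same reasons, if $g\in\cD$ is close to $g_0$, then
\begin{equation}\label{obstr}
\cS(g)\ne\emptyset\quad\implies\quad c_m(g\circ\tau_\theta)=0\ \text{ for some $m$ and $\theta$}.
\end{equation}

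\begin{lem}\label{base}
Suppose that $\cS(g)\ne\emptyset$ for all $g\in\cD_0$. Then there is a regular $g_0\in\cD_0$ such that, for each $m$, the function $w_m$ annihilates $\cD_0$, and $M_m\cap V$ contains a point with $\spd X\nu\ne0$ at which $R$ is not constant.
\end{lem}

\begin{proof}
Among the regular data in the set $\mathcal U$ of Theorem~\ref{gap}, choose $g_0$ with minimal $J$. For $g\in\cD_0$ near $g_0$, the orbits in $\cS(g)$ correspond to the indices $m$ with $c_m(g)=0$. By minimality all $c_m$ vanish near $g_0$ in $\cD_0$. Hence each $w_m$ annihilates $\cD_0$, and we are free to replace $g_0$ by any nearby element of $\cD_0$.

Let $M=M_m$ have a gap at $x\in N$. Along $N\cap\Sigma$ the field $X$ is tangent to $N$ and transversal to $\Sigma$, so we may assume that $x\notin\Sigma$. Let $\xi_0\in S_p\cap V$ correspond to $x$. Consider the map which assigns to $g\in\cD_0$ the second fundamental form of $V\cap\operatorname{graph}u(g)$ at $\xi_0$, written in an orthonormal frame that depends smoothly on the $1$-jet of $u(g)$. We claim that this map is a submersion at $g_0$.

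Let $y=(y',y'')$ be normal coordinates of $S_p$ at $\xi_0$, split according to $V\oplus W$. For a quadratic form $S$ put $v_\e=\chi(|y|/\e)S(y')$, where $\chi$ is a cut-off function equal to $1$ near $0$. Extend $Lv_\e$ to a $\hat G$-invariant function $h_\e\in C^1(S^{n+1})$ which vanishes on the circles that miss its support. By Lemma~\ref{sheets}, on $M$ we have $h_\e=Lv_\e+e_\e$, where $e_\e$ is uniformly bounded and its support shrinks to a point different from $x$.

The function $h_\e$ is a $C^1$-limit of elements of $\cD_0$. So $Lv=h_\e$ has a solution $v\in E_1'$, which is a $C^2$-limit of elements of $u'(g_0)\cD_0$. As $\e\to0$, we have $e_\e\to0$ in $L^2$ and $\int v_\e\varphi\to0$. Hence $v-v_\e\to0$ in $W^{2,2}$, and, by interior estimates, in $C^2$ near $\xi_0$. The $2$-jets at $\xi_0$ of the elements of $u'(g_0)\cD_0$ form a closed subspace, which therefore contains the jet of $S(y')$. In view of \eqref{graph}, the claim follows.

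After an arbitrarily small change of $g_0$, the principal curvatures of $N$ at the gap are thus distinct. This is an open condition, so we can achieve it for $m=1,\dots,J$ in turn. Now Lemma~\ref{aniso} applies.
\end{proof}

In the sequel, $R(d\Theta)$ refers to the restriction of $d\Theta$ to the hypersurface in question.

\begin{lem}\label{osc}
Let $M$ be non-degenerate. Let $\Theta$ be an invariant $C^4$-function with values in $\R/2\pi\mathbb Z$, defined in an open set $O\subset S^{n+1}$, whose restriction to $M\cap O$ has no critical points. Let $a,b\in C_c^\infty(O,\mathbb C)$ be invariant. Then, as the integer $k$ tends to infinity,
\[
c''(ae^{\ii k\Theta},be^{-\ii k\Theta})\to\int_Mw\,ab\,R(d\Theta),\qquad c''(ae^{\ii k\Theta},be^{\ii k\Theta})\to0 .
\]
\end{lem}

\begin{proof}
Let $h=ae^{\ii k\Theta}$, $\tilde h=be^{\mp\ii k\Theta}$, $v=u'(g_0)h$ and $\tilde v=u'(g_0)\tilde h$. Differentiating \eqref{red} we get $Lv=h+c'(h)\sigma$ and
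\begin{equation}\label{second}
c''(h,\tilde h)=\int_Mw\,\{\cE_{uu}(v,\tilde v)-\tilde v\,\partial_\rho h-v\,\partial_\rho\tilde h\}.
\end{equation}
Put $\ell=a^{ij}\Theta_i\Theta_j$ and $v^0=k^{-2}h/\ell$. Then $Lv^0=h+O(1/k)$ uniformly. On invariant functions, the map $(v,c)\mapsto(Lv-c\sigma,\int v\varphi)$ is an isomorphism from $W^{2,2}\times\R$ to $L^2\times\R$. Hence $k(v-v^0)$ is bounded in $W^{2,2}$. It follows that $kv$ is precompact in $L^2$, that $v\to0$ in $W^{1,2}$, and that
\[
v_{ij}+h\,\Theta_i\Theta_j/\ell\to0\qquad\text{in }L^2 .
\]
The same holds for $\tilde v$.

The functions $k^{-1}\partial_\rho h$ and $k^{-1}\partial_\rho\tilde h$ tend weakly to zero in $L^2$, so the last two terms in \eqref{second} disappear in the limit. The term $\cE_{uu}(v,\tilde v)$ is bilinear in the $2$-jets of $v$ and $\tilde v$, with continuous coefficients. By \eqref{graph} it equals $h\tilde hR(d\Theta)+o(1)$ in $L^1$. This gives the first limit, and the Riemann--Lebesgue lemma gives the second.
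\end{proof}

\begin{thm}\label{four}
If $d\ge4$ is even, then $\cS(g)=\emptyset$ for some $g\in\cD$.
\end{thm}

\begin{proof}
Suppose not, and take $g_0$ from Lemma~\ref{base}.

\smallskip
(i) Fix $m$. We claim that there are infinitely many $\hat G$-orbits with the following property. In every sufficiently small $\hat G$-invariant neighbourhood of the orbit there are smooth, real, $\hat G$-invariant functions $\eta,\chi$ and a $G$-invariant $C^4$-function $\Theta$ with values in $\R/2\pi\mathbb Z$, such that $\chi$ has compact support,
\begin{equation}\label{phase}
d\eta\ne0,\qquad\Theta\circ\tau_\theta=\Theta+\theta,\qquad d\Theta_{|TM_l}\ne0\quad\forall\,1\le l\le J,
\end{equation}
and
\begin{equation}\label{nonzero}
\int_{M_m}w_m\chi^2R(d\Theta)\ne0 .
\end{equation}

Write $M=M_m$, and let $x_0\in N$ be the point provided by Lemma~\ref{base}. We assume that $x_0\in M_+$; the other case is identical. We identify vectors and covectors. There are non-zero vectors $\beta_1\in T_{x_0}N$ and $\beta_2+e\in T_{x_0}N\oplus W$ at which $R$ takes different values. The map $x\mapsto[x']$ into the complex projective space of $V$ restricts to a local diffeomorphism of $N$ at $x_0$. So there are smooth functions $\eta_1,\tilde\eta_2$ of $[x']$ whose differentials restrict to $\beta_1,\beta_2$ on $T_{x_0}M$. Put $\eta_2=\tilde\eta_2+|e|r$. Consider points of $M$ near $x_0$ at which, in case $e\ne0$, the direction of $x''$ is close to that of $e$. Among them we find an open set $\emptyset\ne O\subset M_+$ on which $d\eta_1,d\eta_2$ have non-zero restrictions to $TM$ and
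\begin{equation}\label{diff}
R(d\eta_1)\ne R(d\eta_2).
\end{equation}

By Lemma~\ref{sheets} the circles define a diffeomorphism $\iota:M_+\to M_-$, and $\Theta_0(\tau_\theta x)=\theta$ for $x\in M_+$ defines an invariant $C^4$-function on an open set. It is not constant on any open subset of $M_-$. Otherwise $M$ and some $\tau_\theta M$ would share an open piece with opposite exterior normals, contrary to strict convexity. Hence $d\Theta_{0|TM}\ne0$ at $\iota x$ for all $x$ in a dense open subset of $O$. As $\eta_1$ takes infinitely many values on this subset, the subset meets infinitely many $\hat G$-orbits. Fix such a point $x$.

For $t\ne0$ and $\Theta=\Theta_0+t\eta_i$, we have $R(d\Theta)=R(d\eta_i)$ at $x$, whereas $R(d\Theta)\to R(d\Theta_0)$ at $\iota x$ as $t\to0$. By \eqref{diff}, for one of the choices $\eta=\eta_1$ or $\eta=\eta_2$, the values of $R(d\Theta)$ at $x$ and at $\iota x$ differ for all small $t\ne0$.

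The circle through $x$ meets each $M_l$ in at most two points. At such a point $d\Theta$ annihilates $TM_l$ for at most one value of $t$, since $d\Theta(X)=1$ and $d\eta\ne0$. So we can choose $t$ such that \eqref{phase} holds near $\hat Gx$. Finally, $w_m$ annihilates all continuous $\hat G$-invariant functions, and therefore
\[
\int_Mw_m\chi^2R(d\Theta)=\int_{M_+}w_m\chi^2\{R(d\Theta)-R(d\Theta)\circ\iota\}.
\]
By Lemma~\ref{adj} this is not zero if $\chi(x)\ne0$ and $\chi$ is supported close to $\hat Gx$. The claim is proved.

\smallskip
(ii) Choose distinct orbits for $m=1,\dots,J$, and disjoint neighbourhoods of them. This defines $\Theta$ and $\eta$ on the union of the neighbourhoods. Let $\chi=\sum\alpha_m\chi_m$ be a combination of the corresponding cut-off functions. Each of the $J$ integrals \eqref{nonzero} is a non-zero polynomial in $(\alpha_1,\dots,\alpha_J)$, so we can make all of them non-zero at once.

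Consider the Hermitian forms
\[
Q_m(a,b)=\int_{M_m}w_m\,a\bar b\,R(d\Theta)
\]
on the span $\mathcal A$ of the functions $\chi e^{\ii l\lambda\eta}$, $0\le l\le J$. Since $d\eta\ne0$ and $d\eta(X)=0$, the restriction of $d\eta$ to $TM_m$ is non-zero wherever $X$ is transversal to $M_m$, hence almost everywhere. By the Riemann--Lebesgue lemma the matrix of $Q_m$ tends to a non-zero multiple of the identity as $\lambda\to\infty$. Fix $\lambda$ such that $\dim\mathcal A=J+1$ and every $Q_m$ is definite.

\smallskip
(iii) The convergence in Lemma~\ref{osc} is uniform on the unit sphere of $\mathcal A$. So we can fix $k$ such that
\[
|c_m''(H,\bar H)|>|c_m''(H,H)|\qquad\forall\,m
\]
for all $H=ae^{\ii k\Theta}$ with $0\ne a\in\mathcal A$. Since $\dim\mathcal A>J$, we can choose $a\ne0$ with $c_m'(H)=0$ for all $m$. Let $g=g_0+\e\Rea H$. As $H\circ\tau_\theta=e^{\ii k\theta}H$, Taylor's formula gives
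\[
c_m(g\circ\tau_\theta)=\frac{\e^2}4\Big\{c_m''(H,\bar H)+\Rea\big(e^{2\ii k\theta}c_m''(H,H)\big)\Big\}+o(\e^2),
\]
uniformly in $\theta$. For small $\e\ne0$ none of these numbers vanishes, and \eqref{obstr} shows that $\cS(g)=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S10}

By Remark~\ref{conv} it suffices to consider \eqref{eq}. Part (i) follows from Theorems~\ref{odd} and \ref{gauss}.

For part (ii), note that if $d=0$ there is no invariant strictly convex hypersurface at all, since its circumcenter would lie in $V$. If $d>0$ is even and $F\not\equiv K^{1/n}$, then the set $\{g\in\cD:\cS(g)=\emptyset\}$ is non-empty by Theorems~\ref{two} and \ref{four}. It is open by Lemma~\ref{comp}, and so it contains smooth functions.\qed

\end{document}
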